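# Twistor spinors, Lie superalgebras and R-symmetry in Lorentzian conformal geometry

Claude

*Autonomous unpublished manuscript*

**Abstract.** Lischewski gave a sufficient holonomy condition for the superalgebra of twistor spinors and normal conformal vector fields of a Lorentzian manifold to be a Lie superalgebra. We show that the Jacobi identity holds exactly when all twistor spinors are parallel for one and the same local metric in the conformal class. For simply connected manifolds of any dimension, we then determine all cases in which a failing Jacobi identity can be restored by R-symmetries. This is always possible on curved manifolds of dimension at most 7, and there are counterexamples in every higher dimension. Finally, a manifold of any signature with more than 1/2 of the maximal number of twistor spinors is conformally flat, and in Lorentzian signature more than 1/4 suffices. These bounds are optimal in every indefinite signature.

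*Keywords:* twistor spinors, conformal holonomy, Lie superalgebras, R-symmetry

## 1. Introduction

Let $(M,c)$ be a connected, oriented and time-oriented Lorentzian conformal spin manifold of dimension $n\ge3$. Twistor spinors square to conformal vector fields, which in turn act on twistor spinors. Habermann [11] and Rajaniemi [19] used this to define a superalgebra. Lischewski [14] described it by tractors as $\mathfrak g=\mathfrak g_0\oplus\mathfrak g_1$, where $\mathfrak g_0$ consists of the parallel tractor 2-forms and $\mathfrak g_1$ of the parallel complex spin tractors. Only the odd-odd-odd Jacobi identity can fail.

By [14, Thm. 3], this identity holds unless the conformal holonomy is special unitary on the complement of some invariant Euclidean subspace. Under the assumption that all twistor spinors have the same type in Leitner's classification [13], the remaining geometries are listed in [14, Thm. 17].

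A failing Jacobi identity can sometimes be restored by adding an algebra of R-symmetries to $\mathfrak g_0$. De Medeiros and Hollands [7] found general constructions in dimensions at most 6 and discussed Fefferman spaces, Einstein–Sasaki manifolds and products; see also [6]. In [14, Sect. 5], Fefferman and Einstein–Sasaki manifolds with exactly two twistor spinors are treated, using a modified even-odd bracket. To our knowledge, it has not been determined on which manifolds R-symmetries can restore the identity.

We answer both questions without restricting the dimension, the types or the number of the spinors. Theorem 2 characterizes the case in which $\mathfrak g$ is a Lie superalgebra. For the other case, let $M$ be simply connected, let $F$ be the space of parallel standard tractors, and put $f=\dim F$ and $\mathfrak z=\mathfrak g_0/\Lambda^2F$. Our main result, Theorem 6, is the following table.

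| $f$ | R-symmetries turn $\mathfrak g$ into a Lie superalgebra |
|---|---|
| $0,1,2$ | iff $\mathfrak z$ is abelian |
| $3,4$ | iff $\dim\mathfrak z\le1$ |
| $5,6$ | iff $\mathfrak z=0$ |
| $7$ | iff $\mathfrak z=0$ and $\dim_{\mathbb C}\mathfrak g_1=8$ |
| $\ge8$ | never |

We also sharpen [14, Prop. 30], by which more than $3/4$ of the maximal number of twistor spinors forces conformal flatness. Theorem 9 gives the optimal constants in indefinite signature. The analogous gap problems for conformal vector fields and for Einstein scales were solved in [12] and [10].

Section 2 collects the tools, and Section 3 treats the Jacobi identity of $\mathfrak g$. Section 4 describes the holonomy when the identity fails, and Section 5 proves the classification. Section 6 contains examples, and Section 7 the dimension bounds.

## 2. Preliminaries on spinors and tractors

### Spinor algebra in index two

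Let $V=\mathbb R^{2,n}$, with Clifford relation $v^2=-\langle v,v\rangle$ and complex spinor module $\Delta$. We identify $\Lambda^2V=\mathfrak{so}(V)$ by $(v\wedge w)u=\langle v,u\rangle w-\langle w,u\rangle v$, so that $\langle\alpha,\beta\rangle=-\frac12\operatorname{tr}(\alpha\beta)$. This algebra acts on spinors by $[\alpha,\psi]=\frac12\alpha\cdot\psi$.

There is a Hermitian form $h$ on $\Delta$, linear in the first slot, for which vectors are skew-adjoint. For every oriented orthonormal timelike pair $t_1,t_2$, the form $(\psi,\chi)=h(it_1t_2\psi,\chi)$ is positive definite. Define $m(\psi,\chi)\in\Lambda^2V\otimes\mathbb C$ and $\mu$ by
$$\langle m(\psi,\chi),\alpha\rangle=h(\alpha\cdot\psi,\chi),\qquad \mu=\operatorname{Im}m,\qquad\mu(\psi)=\mu(\psi,\psi).$$
The map $\mu$ is symmetric and equivariant. Put $\ker\psi=\{v\in V: v\psi=0\}$.

For a null vector $l\ne0$, the spinors annihilated by $l$ form the subspace $l\Delta$, which is $h$-isotropic.

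**Lemma 1.** *Let $\psi\ne0$ and $A=\mu(\psi)$.*

1. *$A\neq0$, and all eigenvalues of $A$ lie in $i\mathbb R$. In particular, $A$ is nilpotent iff $\langle A,A\rangle=0$.*
2. *If $A$ is nilpotent, its image $\Pi_\psi$ is a degenerate negative semidefinite plane with radical $\ker\psi$. In particular, $h(\psi,\psi)=0$.*

*Proof.* For a unit spacelike vector $e\perp t_1,t_2$ we have
$$\langle At_1,t_2\rangle=-(\psi,\psi),\qquad\langle At_1,e\rangle=-(t_2e\psi,\psi).$$
The operator $t_2e$ is a self-adjoint involution for $(\cdot,\cdot)$. Hence $At_1$ is nonzero and causal. If it is null, take $e$ along its spacelike part. Then $t_2e\psi=\pm\psi$, and $At_1=(\psi,\psi)(t_2\mp e)$ annihilates $\psi$.

Thus $\langle v,v\rangle\le0$ implies $\langle Av,Av\rangle\le0$. The S-lemma [18] says that such an implication between quadratic forms, the first of which takes a negative value, yields $\gamma\ge0$ with $\langle Av,Av\rangle\le\gamma\langle v,v\rangle$ for all $v$. So $A$ is skew for the positive semidefinite form $\langle(A^2+\gamma)\cdot,\cdot\rangle$. It is therefore semisimple with imaginary eigenvalues on $V/\ker(A^2+\gamma)$. This proves 1.

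If $A$ is nilpotent, then $\gamma=0$, since otherwise $A$ would also be semisimple. Its image is then negative semidefinite, hence a plane, and this plane is degenerate because $A$ is not a rotation.

Let $l\neq0$ lie in the radical and choose $t_1\perp l$. Then $At_1$ is a nonzero multiple of $l$, so $l\psi=0$. Conversely, if $v\psi=0$, then $v$ is null and $Av=0$. Hence $v\perp\Pi_\psi$ and $\Pi_\psi+\mathbb Rv$ is negative semidefinite, which forces $v\in\Pi_\psi$. $\square$

The proof applies to every Clifford module with such a form $h$. In particular, it applies to $\Delta$ as a module over a nondegenerate subspace of index two.

*Remark.* The use of the causality of $At_1$ is due to Leitner [13]. We avoid the four normal forms for $\mu(\psi)$ quoted in [14], because they do not cover all spinors. In the notation of Section 4, let $0\ne u\in\Delta^0$ and let $l\ne0$ be null. Then $\mu(u+lu)$ is neither semisimple nor nilpotent.

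### Tractors and conformal holonomy

Fix a base point and identify the fibres of the standard and spin tractor bundles there with $V$ and $\Delta$. The spaces $F\subset V$, $\mathfrak g_0\subset\Lambda^2V$ and $S:=\mathfrak g_1\subset\Delta$ are the invariants of the holonomy group, whose Lie algebra we call $\mathfrak h$. The real superalgebra $\mathfrak g$ has as brackets the commutator, $[\alpha,\psi]=\frac12\alpha\cdot\psi$ and $[\psi,\chi]=\mu(\psi,\chi)$. It is a Lie superalgebra iff $\mu(\psi)\cdot\psi=0$ for all $\psi\in S$.

The following facts hold in every signature. See [3] for the formulas behind the first three. Let $X$ span the canonical null line of the tractor bundle.

- **(T1)** $X$ and its first derivatives span $X^\perp$. Together with the second derivatives they span the whole fibre. So, on an open dense set, $X$ is not orthogonal to a given nonzero parallel subbundle.
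- **(T2)** The curvature operators annihilate $X$ and induce the Weyl tensor on $X^\perp/\mathbb RX$. By the Ambrose–Singer theorem and continuity, $\mathfrak h$ is spanned by their parallel translates from any dense set of points.
- **(T3)** A metric $g\in c$ determines a null tractor $Y$ with $\langle X,Y\rangle=1$. The twistor spinor given by a parallel spin tractor $\psi$ is $g$-parallel iff $Y\psi=0$.
- **(T4)** Let $\mathcal N\ne0$ be a parallel totally null subbundle. Near each point of an open dense set there is a metric in $c$ with $Y\in\mathcal N$ [15, Prop. 3].

## 3. The Jacobi identity of the tractor conformal superalgebra

**Theorem 2.** *Let $(M,c)$ admit a nonzero twistor spinor. The following are equivalent.*

1. *$\mathfrak g$ is a Lie superalgebra.*
2. *$h$ vanishes on $S$.*
3. *Some nonzero vector of $V$ annihilates all of $S$.*
4. *Near each point of an open dense set there is a metric in $c$ for which all twistor spinors of $M$ are parallel.*
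5. *$[[\mathfrak g_1,\mathfrak g_1],\mathfrak g_1]=0$.*

*Proof.* $1\Rightarrow2$. If $\mu(\psi)\cdot\psi=0$, then $\langle\mu(\psi),\mu(\psi)\rangle=0$, and Lemma 1 gives $h(\psi,\psi)=0$.

$2\Rightarrow3$. Let $\psi,\chi\in S$ be nonzero. As $\mu(\chi)\cdot\psi\in S$, we have $\langle\mu(\psi),\mu(\chi)\rangle=0$. So both forms are nilpotent, and the pairing between $\Pi_\psi$ and $\Pi_\chi$ is degenerate. Choose $0\ne w\in\Pi_\psi$ orthogonal to $\Pi_\chi$. The space $\Pi_\chi+\mathbb Rw$ is negative semidefinite, so $w$ lies in the radical $\ker\chi$ of $\Pi_\chi$.

If some $\Pi_\psi$ is not totally null, its only null line therefore annihilates every $\chi$. Otherwise the $\Pi_\psi=\ker\psi$ are totally null planes which meet pairwise. If they had no common line, three of them would span a totally null 3-space, which is impossible.

$3\Rightarrow5$. Let $l\ne0$ annihilate $S$, and let $\psi\in S$. Vectors in $l^\perp$ preserve the isotropic space $l\Delta$, so $\mu(\psi)\perp\Lambda^2l^\perp$. Also $\mu(\psi)l=0$. Hence $\mu(\psi)=l\wedge r$ with $r\perp l$, and this annihilates $S$.

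$5\Rightarrow1$ is clear. Finally, the vectors annihilating $S$ form a parallel totally null subbundle, so (T3) and (T4) give $3\Leftrightarrow4$. $\square$

## 4. Conformal holonomy when the Jacobi identity fails

In Sections 4–6, $M$ is simply connected. We first need a global form of the conformal splitting theorem of Leitner and Armstrong [13, 2].

**Lemma 3.** *Let $E\ne0$ be an $\mathfrak h$-invariant Euclidean subspace. Then $\mathfrak h$ is the direct sum of its restrictions to $E$ and $E^\perp$. Each summand is spanned by the images of Ricci-flat algebraic curvature tensors, and it vanishes if its space has dimension at most 4.*

*Proof.* By (T1) and (T2), it suffices to consider curvature operators at points where the $E$-component $X_1$ of $X=X_1+X_2$ is nonzero. Then $X_1$ and $X_2$ are non-null, and the curvature annihilates both. It is thus given by the Weyl tensor on
$$(E\cap X_1^\perp)\oplus(E^\perp\cap X_2^\perp)\cong X^\perp/\mathbb RX .$$
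Its values preserve the two summands. By the first Bianchi identity it is a sum of curvature tensors on these summands, and both are Ricci-flat. Such tensors vanish in dimension at most 3. $\square$

From now on assume $h|_S\ne0$. Let $E$ be a maximal invariant Euclidean subspace, possibly zero, and let $W=E^\perp$. Then $W$ has no nonzero invariant Euclidean subspace. Write $E=E_0\oplus E_1\oplus\dots\oplus E_s$, where $E_0=E^{\mathfrak h}$ and the other summands are irreducible. Lemma 3 gives
$$\mathfrak h=\mathfrak h_W\oplus\mathfrak h_1\oplus\dots\oplus\mathfrak h_s .$$

By Berger's classification [4, Ch. 10], an irreducible Euclidean algebra spanned by images of Ricci-flat curvature tensors is one of $\mathfrak{so}(d)$, $\mathfrak{su}(d)$, $\mathfrak{sp}(d)$, $\mathfrak g_2$, $\mathfrak{spin}(7)$. Each $\mathfrak h_j$ fixes a spinor, and $\dim E_j\ge5$. This leaves the following possibilities, whose fixed spinors are well known [20].

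| $\mathfrak h_j$ | $\dim E_j$ | centralizer | fixed spinors |
|---|---|---|---|
| $\mathfrak{su}(d)$, $d\ge3$ | $2d$ | $\mathfrak u(1)$ | two lines of opposite nonzero weight |
| $\mathfrak{sp}(d)$, $d\ge2$ | $4d$ | $\mathfrak{sp}(1)$ | irreducible, of dimension $d+1$ |
| $\mathfrak g_2$ | $7$ | $0$ | one line |
| $\mathfrak{spin}(7)$ | $8$ | $0$ | one line |

For $W=\mathbb C^{1,k}$ with complex structure $J$, the spinor module is $\Delta_W=\bigoplus_{p=0}^{k+1}\Delta^p$. Here $\Delta^p\cong\Lambda^p_{\mathbb C}W$ as an $\mathfrak{su}(1,k)$-module, and $[J,\cdot]$ acts on it by $i(p-\frac{k+1}2)$. Put $U=\Delta^0\oplus\Delta^{k+1}$. The Hermitian form is nonzero on each of these two lines.

**Proposition 4.** *We have $W\cong\mathbb C^{1,k}$ and $\mathfrak h_W\subset\mathfrak{su}(1,k)$ for some $k\ne1$. If $k\ge2$, then:*

1. *$L=W^{\mathfrak h}$ is zero or a complex null line.*
2. *The invariant spinors of degrees $1,\dots,k$ are annihilated by $L$, and they vanish if $L=0$. There are none in degrees $2$ and $k-1$.*
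3. *The centralizer of $\mathfrak h_W$ in $\mathfrak{so}(W)$ is $\mathbb RJ\oplus\Lambda^2_{\mathbb R}L$.*
4. *If $L\ne0$, then $(L^\perp/L)^{\mathfrak h}=0$ and $k\ge3$. Here $L^\perp$ is taken in $W$.*

*Proof.* Choose $\psi\in S$ with $h(\psi,\psi)\ne0$, and let $A=A_s+A_n$ be the Jordan decomposition of the $\Lambda^2W$-component of $\mu(\psi)$. By Lemma 1, $A$ has an eigenvalue $i\lambda\ne0$. The space $\ker(A_s^2+\lambda^2)$ is invariant and nondegenerate, with orthogonal complex structure $J=A_s/\lambda$. It is not Euclidean, so it has index two. Its complement in $W$ is then Euclidean, hence zero.

For $\xi\in\mathfrak h_W$ we have $\xi\cdot\psi=0$, so $\operatorname{tr}(A\xi)=0$. Since $A_n\xi$ is nilpotent, $\operatorname{tr}(J\xi)=0$. Thus $\mathfrak h_W\subset\mathfrak{su}(1,k)$. If $k=1$, then $E\neq0$, and Lemma 3 gives $\mathfrak h_W=0$, contradicting the maximality of $E$. Now let $k\ge2$.

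*Invariant subspaces.* Every nonzero proper invariant complex subspace is degenerate, since otherwise it or its complement would be Euclidean. Its radical is an invariant complex null line. There is at most one such line, because two would span a nondegenerate complex plane. Call it $L$, and put $L=0$ if there is none. Every nonzero proper invariant complex subspace then lies between $L$ and $L^\perp$.

Suppose $L\neq0$ and $\mathfrak hw\subset L$ for some $w\in W$. We claim $\mathfrak hw=0$. Extend $J$ by zero on $E$. A curvature operator annihilates $X$ and $JX$, so its image is orthogonal to both. Where $X\not\perp L$, no nonzero vector of $L$ has this property. The claim now follows from (T1) and (T2). As $W$ has no fixed spacelike vector, we obtain $W^{\mathfrak h}=L$ and $(L^\perp/L)^{\mathfrak h}=0$.

*The centralizer in $\mathfrak u(1,k)$.* Let $T$ be a non-scalar Hermitian endomorphism commuting with $\mathfrak h_W$. Then $L\ne0$, and every eigenspace of $T$ contains $L$. So $T$ has a single eigenvalue, which is real, and after subtracting it $T$ is nilpotent. It then induces zero on the definite space $L^\perp/L$. The resulting equivariant map $L^\perp/L\to L$ vanishes because $(L^\perp/L)^{\mathfrak h}=0$. Thus $T$ annihilates $L^\perp$ and has image $L$. The centralizer in $\mathfrak u(1,k)$ is therefore $\mathbb RJ\oplus\Lambda^2L$.

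*Spinors.* We first show that
$$\phi\in\Delta_W,\quad \mu(\phi)\in\mathbb RJ\quad\Longrightarrow\quad\phi\in U.\tag{1}$$
Write $J=K_0+\dots+K_k$ according to a unitary basis whose first vector is timelike. Clifford multiplication by $K_j$ is $i\sigma_j$, where $\sigma_j=\pm1$ on a monomial according as the $j$-th basis vector occurs in it or not. Up to a common sign, $\langle\mu(\phi),K_j\rangle=(\sigma_0\sigma_j\phi,\phi)$. These numbers agree for all $j$ only if $\sigma_j\phi=\sigma_0\phi$ for all $j$. This proves (1).

Let $\phi\in\Delta^p$ be invariant, with $1\le p\le k$. Then $\mu(\phi)$ commutes with $J$ and $\mathfrak h_W$, so it lies in $\mathbb RJ\oplus\Lambda^2L$. If $L=0$, then (1) gives $\phi=0$.

Otherwise let $D\in\mathfrak u(1,k)$ be $1$ on $L$, $-1$ on another complex null line, and $0$ on the complement of their sum. Decompose $\phi=\phi_1+\phi_0+\phi_{-1}$ by $D$-weights. The components of $\mu(\phi)$ have weights $0$ and $2$ only. The component of weight $-2$ is $\mu(\phi_{-1})$, so $\phi_{-1}=0$. The component of weight $0$ is then $\mu(\phi_0)\in\mathbb RJ$, so $\phi_0\in U\cap\Delta^p=0$. Hence $\phi=\phi_1$ is annihilated by $L$.

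The annihilator of $L$ in $\Delta^p$ is $L\otimes\Lambda_{\mathbb C}^{p-1}(L^\perp/L)$. So $\Delta^2$ has no invariants, and neither has its conjugate $\Delta^{k-1}$. As $\Delta^1$ has the invariants $L$, the case $L\ne0$ requires $k\ge3$. Finally, $\mathfrak{so}(W)/\mathfrak u(1,k)\cong\Delta^2$, which proves 3. $\square$

**Corollary 5.** *On a simply connected manifold with $S\ne0$, the holonomy condition of [14, Thm. 3] is necessary as well as sufficient.*

*Proof.* Sufficiency follows from Theorem 2 and Proposition 4. Conversely, let the holonomy be special unitary on the complement $W$ of any invariant Euclidean subspace $E$. By Lemma 3, $S=S_W\otimes S_E$, where $S_W$ and $S_E$ are the invariants in $\Delta_W$ and $\Delta_E$. Then $h$ is definite on $\Delta^0\otimes S_E\ne0$, and Theorem 2 applies. $\square$

We distinguish three types.

- **Type I:** $k=0$. Here $F=W\oplus E_0$ has index two.
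- **Type II:** $k\ge2$ and $L=0$. Here $F=E_0$.
- **Type III:** $L\ne0$. Here $F=L\oplus E_0$.

In each type,
$$\mathfrak g_0=\Lambda^2F\rtimes\mathfrak z,\qquad\mathfrak z\cong\mathfrak u(1)^a\oplus\mathfrak{sp}(1)^b,$$
where $\mathfrak z$ is the sum of the centralizers in the table and, if $k\ge2$, of $\mathbb RJ$.

Put $S^0=U\otimes S_E$. The form $h$ is definite on each of the two $J$-eigenspaces of $S^0$. In types I and II we have $S=S^0$, and $\mathfrak z$ commutes with Clifford multiplication by $F$. In type III,
$$S=S^0\oplus S^1\oplus S^2,$$
where $S^1=L\cdot S^0$ is the part of degrees $1$ and $k$, and $S^2$ is the part of degrees $3,\dots,k-2$. The $J$-weights of $\mathfrak g_0\otimes\mathbb C$ lie in $\{0,\pm1\}$.

## 5. Completion by R-symmetries

The following definition abstracts the construction of [7].

**Definition.** An *R-completion* of $\mathfrak g$ is a real Lie superalgebra $(\mathfrak g_0\oplus\mathfrak r)\oplus\mathfrak g_1$ such that

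- $\mathfrak r$ is a subalgebra of the even part which commutes with $\mathfrak g_0$,
- the brackets of $\mathfrak g_0$ with $\mathfrak g$ are unchanged,
- the odd-odd bracket is $\mu+\rho$ for some $\mathfrak r$-valued map $\rho$.

The action of $\mathfrak r$ need not be complex linear. The Jacobi identities say that this action commutes with $\mathfrak g_0$ and preserves $\mu$, that $\rho$ is $\mathfrak g_0$-invariant and $\mathfrak r$-equivariant, and that
$$[\mu(\psi)+\rho(\psi),\psi]=0\quad\text{for all }\psi\in S.\tag{2}$$

**Theorem 6.** *Let $(M,c)$ be a simply connected Lorentzian conformal spin manifold for which $\mathfrak g$ is not a Lie superalgebra. Then $\mathfrak g$ has an R-completion iff one of the following holds:*

1. *$f\le2$ and $\mathfrak z$ is abelian;*
2. *$f\in\{3,4\}$ and $\dim\mathfrak z\le1$;*
3. *$f\in\{5,6\}$ and $\mathfrak z=0$;*
4. *$f=7$, $\mathfrak z=0$ and $\dim_{\mathbb C}S=8$.*

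The proof occupies the rest of this section.

### Obstructions

Let $\mathfrak t\subset\mathfrak g_0$ be spanned by $J$ and Cartan subalgebras of $\mathfrak{so}(E_0)$ and $\mathfrak z$. A spinor $\psi$ has weight $\lambda$ if $[H,\psi]=i\lambda(H)\psi$ for $H\in\mathfrak t$. If $\psi,\chi\in S$ have weights $\lambda,\nu$, then $m(\psi,\chi)\in\mathfrak g_0\otimes\mathbb C$ has weight $\lambda-\nu$.

**Lemma 7.** *Let $\psi,\phi,\chi\in S$ have weights $\lambda,\lambda',\nu$ for a subalgebra of $\mathfrak t$, with $\lambda+\lambda'\ne0$ and $\nu\notin\{\lambda,\lambda'\}$. If an R-completion exists, then*
$$m(\psi,\chi)\cdot\phi+m(\phi,\chi)\cdot\psi=0.\tag{3}$$

*Proof.* Complexify the completion. As a $\mathfrak g_0$-module its odd part is $S\oplus\bar S$. The extension of $\mu$ vanishes on $S\times S$ and equals $m/2i$ on $S\times\bar S$. No two of the weights $\lambda,\lambda',-\nu$ of $\psi,\phi,\bar\chi$ add up to zero, so the invariant map $\rho$ vanishes on each pair. The Jacobi identity for this triple is (3). $\square$

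Let $\beta$ be a root of a summand $\mathfrak{sp}(1)$, of $\mathfrak{so}(F)$ in types I and II, or of $\mathfrak{so}(E_0)$ in type III. Denote root vectors by $A_{\pm\beta}$. In cases (i)–(v) below we choose a weight vector $\psi\in S^0$ such that
$$\chi:=A_{-\beta}\cdot\psi\ne0 .$$
Then $\langle m(\psi,\chi),A_{-\beta}\rangle=h(\chi,\chi)\ne0$, so $m(\psi,\chi)$ is a nonzero multiple of $A_\beta$. In particular, (3) fails whenever
$$A_\beta\cdot\phi\ne0\quad\text{and}\quad m(\phi,\chi)=0.\tag{4}$$

A nonzero complex Clifford module is faithful for the orthogonal Lie algebra. It contains every weight $\frac12(\pm\varepsilon_1\pm\varepsilon_2\pm\cdots)$, and we record such a weight by its signs.

**(i) $b\ge1$.** Let $\beta$ be a root of a summand $\mathfrak{sp}(1)$. Its irreducible submodules in $S^0$ have dimension at least 3, so we can choose $\psi$ with $A_{\pm\beta}\cdot\psi\ne0$. Since $\lambda(J)\neq0$, Lemma 7 applies with $\phi=\psi$. It gives $A_\beta\cdot\psi=0$, a contradiction.

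From now on $b=0$.

**(ii) Types I and II, $f\ge3$, $a\ge2$.** Two of the summands $\mathfrak u(1)$ have four joint eigenspaces in $S$, each a nonzero $Cl(F)$-module. Take any root $\beta$ of $\mathfrak{so}(F)$. Choose $\psi$ with $\mathfrak u(1)^2$-signs $(+,+)$, and $\phi$ with signs $(+,-)$ and $A_\beta\cdot\phi\ne0$. As $\mathfrak z$ is central, $m(\phi,\chi)=0$. So (4) holds.

**(iii) Types I and II, $f\ge5$, $a=1$.** Choose $\psi$ and $\phi$ in opposite eigenspaces of $\mathfrak z$, so that $m(\phi,\chi)=0$. Let $\psi$ have $\mathfrak{so}(F)$-weight $(+,\dots,+)$.

- For $f=5$, take $\beta=\varepsilon_1$ and $\phi$ of weight $(-,+)$.
- For $f\ge6$, take $\beta=\varepsilon_1+\varepsilon_2$ and $\phi$ of weight $(-,-,+,\dots,+)$.

In both cases $\lambda+\lambda'\ne0$, and (4) holds.

**(iv) $\mathfrak z=0$ and $f\ge7$.** This is type I. Let $\lambda=(+,\dots,+)$.

If $f=7$ and $\dim S>8$, take $\beta=\varepsilon_1$ and $\lambda'=(-,-,+)$. The $\lambda'$-weight space has dimension at least 2, and $m(\cdot,\chi)$ maps it into a single root space. A nonzero $\phi$ in the kernel satisfies (4).

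If $f\ge8$ is even, take $\beta=\varepsilon_1+\varepsilon_2$ and $\lambda'=(-,-,-,+,\dots,+)$. Then $\lambda'-\nu=-\varepsilon_3$ is not a root, so (4) holds.

If $f\ge9$ is odd, choose $v_j^\pm,w\in F\otimes\mathbb C$ of weights $\pm\varepsilon_j$ and $0$, with $\langle v_j^+,v_j^-\rangle=\langle w,w\rangle=1$. Put $\chi=v_1^-w\psi$ and $\phi=v_2^-v_3^-\chi$. The rank is at least 4, so $\lambda+\lambda'\neq0$. The Clifford relations give
$$m(\psi,\chi)=h(\chi,\chi)\,v_1^+\wedge w,\qquad m(\phi,\chi)=-4h(\chi,\chi)\,v_2^-\wedge v_3^-,\qquad v_1^+w\phi=-2v_2^-v_3^-\psi .$$
The left side of (3) is therefore $-6h(\chi,\chi)v_2^-v_3^-\psi\ne0$.

**(v) Type III, $f\ge5$.** Let $\beta$ be a root of $\mathfrak{so}(E_0)$. Take $\psi$ of degree $0$, and $\phi$ of degree $k$ with $A_\beta\cdot\phi\ne0$. Then $(\lambda+\lambda')(J)=-1$ and $(\lambda'-\nu)(J)=k\ge3$. So (4) holds.

**(vi) Type III, $f\ge3$, $a\ge2$.** Let $J'$ generate a summand $\mathfrak u(1)\subset\mathfrak{so}(E)$ of $\mathfrak z$, and use weights for the span of $J$ and $J'$. Choose $\ell\in L\otimes\mathbb C$ and $\ell'\in W\otimes\mathbb C$ of $J$-weights $1$ and $-1$ with $\langle\ell,\ell'\rangle=1$. Choose also a unit vector $v\in E_0$.

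Let $0\ne\chi\in\Delta^0\otimes S_E$ be a $J'$-eigenvector, and put $\psi=\ell v\chi$. Then $(\ell'\wedge v)\cdot\psi=-2\chi$, so $m(\psi,\chi)\ne0$. Having $J$-weight 1, it equals $\ell\wedge v'$ with $0\ne v'\in E_0\otimes\mathbb C$. Take $\phi$ in the opposite $J'$-eigenspace of $\Delta^0\otimes S_E$, with $v'\phi\ne0$. Then $m(\phi,\chi)=0$ and $\ell v'\phi\ne0$, which contradicts (3).

These cases exclude everything that is not listed in Theorem 6.

### Construction for $f\le2$ and for $\mathfrak z=0$

If $f\le2$ and $b=0$, then $\mathfrak g_0$ is abelian. Let $\mathfrak r$ be a second copy of $\mathfrak g_0$ with the same action, and put $\rho=-\mu$.

Now let $\mathfrak z=0$ and $3\le f\le7$, so that $\mathfrak g_0=\mathfrak{so}(2,f-2)$. The form $\operatorname{Im}h(J\cdot\psi,\psi)$ is definite. Hence $\operatorname{Im}h$ is nondegenerate on every real submodule. So $S$ is an $\operatorname{Im}h$-orthogonal sum of irreducible real spin modules $\Sigma$, and $\mu$ vanishes between different summands.

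| $f$ | 3 | 4 | 5 | 6 | 7 |
|---|---|---|---|---|---|
| $\Sigma$ | $\mathbb R^2$ | $\mathbb R^2_\pm$ | $\mathbb R^4$ | $\mathbb C^4$ | $\mathbb H^4$ |
| $\mathfrak r$ | $\mathfrak{so}(N)$ | $\mathfrak{so}(N_+)\oplus\mathfrak{so}(N_-)$ | $\mathfrak{so}(N)$ | $\mathfrak u(N)$ | $\mathfrak{sp}(1)$ |

For each $\Sigma$ in the table, the symmetric equivariant maps $\Sigma\times\Sigma\to\mathfrak g_0$ form a line, and definiteness fixes the sign of $\mu$. Thus $(S,\mu)$ is determined by the multiplicities $N$ or $N_\pm$.

The real Lie superalgebras
$$\mathfrak{osp}(N|2),\quad\mathfrak{osp}(N_+|2)\oplus\mathfrak{osp}(N_-|2),\quad\mathfrak{osp}(N|4),\quad\mathfrak{su}(2,2|N),\quad\mathfrak f(4)$$
of Nahm's list [17] have even part $\mathfrak g_0\oplus\mathfrak r$. After rescaling the odd-odd bracket, they realize these data for all multiplicities if $f\le6$, and for $N=1$ if $f=7$. They are the required completions.

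### Construction for $f\in\{3,4\}$ and $\dim\mathfrak z=1$

Put $B=S$ in types I and II, and $B=S^0\oplus S^1$ in type III. Let $I$ be the complex structure on $B$ which is $i$ on the positive and $-i$ on the negative weight spaces of $\mathfrak z$. It commutes with $\mathfrak g_0$. A positive and a negative weight never differ by a weight of $\mathfrak g_0$; in type III they differ by at least $k-1\ge2$. Hence $\mu(I\psi,I\chi)=\mu(\psi,\chi)$.

*Step 1: a matrix model.* We have $(B,I)=\bigoplus_jB_j$ with $B_j=\mathbb C^2\otimes Q_j$, where there is one block for $f=3$ and there are two for $f=4$. The algebra $\mathfrak g_0$ acts on $B_j$ through a representation $\pi_j$ on $\mathbb C^2$. Under $\pi_j$, the algebra $\mathfrak t$ acts by imaginary diagonal matrices, and a complement of $\mathfrak t$ maps onto the matrices
$$\begin{pmatrix}0&-\tau\bar z\\ z&0\end{pmatrix},\qquad z\in\mathbb C,\tag{5}$$
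where $\tau=-1,1,0$ in types I, II, III respectively.

In types I and II this is the decomposition into spin modules of $\mathfrak{so}(F)$, whose simple ideals are $\mathfrak{su}(1,1)$ or $\mathfrak{su}(2)$.

In type III, fix $0\ne l\in L$ and an orthonormal basis $(e_j)$ of $E_0$. Put $Q_1=S^0$ if $f=3$, and $Q_{1,2}=\{\psi\in S^0:e_1e_2\psi=\pm I\psi\}$ if $f=4$. The element $P=l\wedge e_1$ maps $S^0$ bijectively to $S^1$, and we set $B_j=Q_j\oplus PQ_j$. On $Q_j$, the element $Jl\wedge e_1=[J,P]$ acts as $-IP$, and $l\wedge e_2$ acts as $\mp IP$. Moreover, $L\wedge F$ annihilates $S^1$, and $\Lambda^2L$ annihilates $S$. This gives (5).

We identify $Q_j$ with $(1,0)\otimes Q_j\subset S^0$. For $f=4$ we need two further observations.

- The weights of $B_1$ and $B_2$ differ by weights of $F$, which do not occur in $\mathfrak g_0$. So $\mu(B_1,B_2)=0$.
- Each block is annihilated by an element that acts on the other by (5) with $z\ne0$. In types I and II take it from a simple ideal. In type III take $l\wedge e_2\mp Jl\wedge e_1$.

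*Step 2: reduction to $Q_j$.* Let $\delta$ be a symmetric, $I$-invariant, equivariant real bilinear map from $B_j$ to a $\mathfrak g_0$-module. We claim that $\delta=0$ if $\delta$ vanishes on $Q_j$.

Let $P$ act by (5) with $z=1$, and let $u,v\in Q_j$. Equivariance for $z=1$ and $z=i$ gives
$$\delta(Pu,v)+\delta(u,Pv)=0,\qquad\delta(IPu,v)+\delta(u,IPv)=0 .$$
Replacing $u$ by $Iu$ in the second equation and comparing with the first yields $\delta(Pu,v)=0$. Then $\delta(Pu,Pv)=-\delta(P^2u,v)=0$, which proves the claim.

*Step 3: the bracket.* For $v\in Q_j$, the form $\mu(v)$ commutes with $\mathfrak t$. So it lies in $\mathfrak t$, or in $\mathfrak t\oplus\Lambda^2L$ in type III. In that type $v$ is $\mathfrak{su}(1,k)$-invariant, so the $\Lambda^2L$-component vanishes.

Let $\lambda_j$ be the weight of $(Q_j,I)$. Then $\langle\mu(v),H\rangle=2\lambda_j(H)\operatorname{Im}h(Iv,v)$ for $H\in\mathfrak t$. Since $\mu(v)\ne0$ for $v\ne0$, it follows that
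$$\mu(v)=|v|^2H_j$$
for a Hermitian norm on $(Q_j,I)$ and a fixed $H_j\in\mathfrak t$. By Step 2, the action of $\mathfrak u(Q_j)$ on $B_j$ preserves $\mu$.

Using unitary bases, write $\psi_j\in B_j$ as a matrix with two rows, so that $I$ becomes multiplication by $i$. Put $\eta=\operatorname{diag}(1,\tau)$. Every $A\in\pi_j(\mathfrak g_0)$ satisfies $A^*\eta+\eta A=0$. Hence $\psi_j^*\eta\psi_j$ is $\mathfrak g_0$-invariant and $\psi_j\psi_j^*\eta$ is equivariant.

For blocks $j$ and $r$, write $\pi_r(H_j)=i\operatorname{diag}(x_{jr}+y_{jr},\,y_{jr})$. If $r\ne j$, then $H_j$ commutes with every element annihilating $B_j$, so Step 1 gives $x_{jr}=0$. We obtain
$$\pi_r(\mu(\psi_j))=ix_{jr}\,\psi_j\psi_j^*\eta+iy_{jr}\operatorname{tr}(\psi_j^*\eta\psi_j)\,\mathbf 1,\tag{6}$$
because both sides are equivariant and agree on $Q_j$.

*Step 4: the R-symmetry.* Let $\mathfrak r=\bigoplus_r\mathfrak u(Q_r)$ act on $B$ by $[A,\psi_r]=-\psi_rA_r$, and define
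$$\rho(\psi)_r=ix_{rr}\,\psi_r^*\eta\psi_r+i\sum_jy_{jr}\operatorname{tr}(\psi_j^*\eta\psi_j)\,\mathbf 1 .$$
This map is $\mathfrak g_0$-invariant and $\mathfrak r$-equivariant. By (6), $[\mu(\psi),\psi_r]=\psi_r\,\rho(\psi)_r$. This is (2) on $B$.

It remains to include $S^2$ in type III. Its $J$-weights differ from those of $B$ by at least 2, so $\mu(B,S^2)=0$. It has $D$-weight 1, so $\mu(S^2,S^2)\subset\Lambda^2L$, which is central and acts trivially. Finally, $\mathfrak g_0=\mathfrak t\oplus(L\wedge F)$ acts on $S^2$ through its projection $\operatorname{pr}$ to $\mathfrak t$.

Let $\mathfrak r$ act trivially on $S^2$, and extend $\rho$ by zero. Adjoin to $\mathfrak r$ a copy of $\mathfrak t$ acting only on $S^2$, and give $\rho$ the additional component $-\operatorname{pr}\mu$. All invariance conditions persist. Every odd-odd bracket now annihilates $S^2$, so (2) holds on $S$. This proves Theorem 6. $\square$

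## 6. Examples and consequences in small dimensions

Let $M_0$ be a simply connected Riemannian manifold whose cone $C(M_0)$ has one of the holonomies in the table of Section 4. For $d\ge0$ put
$$M=\widetilde{AdS}_{d+1}\times M_0,$$
where the first factor has curvature $-1$ and means $(\mathbb R,-dt^2)$ if $d=0$.

The Ricci-flat product $\mathbb R^{2,d}\times C(M_0)$ is an ambient metric for $M$ [9]. Its Levi-Civita connection, restricted to the null cone, induces the tractor connection [5]. The null cone fibres over $C(M_0)$ with a section, so $\mathfrak h$ is the holonomy algebra of $C(M_0)$. Thus $M$ is of type I with $f=d+2$, and Theorem 6 gives the following.

| $M_0$ | $\mathfrak h$ | $n$ | R-completion |
|---|---|---|---|
| Einstein–Sasaki $S^2\times S^3$ | $\mathfrak{su}(3)$ | $d+6$ | iff $d\le2$ |
| squashed $S^7$ | $\mathfrak{spin}(7)$ | $d+8$ | iff $d\le5$ |
| 3-Sasakian $SU(3)/U(1)$ | $\mathfrak{sp}(2)$ | $d+8$ | never |

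For $d=5$, the second row realizes $\mathfrak f(4)$ on a curved 13-manifold.

**Corollary 8.** *If $M$ is simply connected, not conformally flat and of dimension $n\le7$, then $\mathfrak g$ has an R-completion. This fails in every dimension $n\ge8$.*

*Proof.* If $\mathfrak g$ is a Lie superalgebra, take $\mathfrak r=0$. Otherwise we use $\dim V\le9$. Each nonzero summand of $\mathfrak h$ occupies at least 6 dimensions, and $W$ occupies at least 8 in type III. A symplectic summand would require $\dim V\ge10$. So there is exactly one nonzero summand, $f\le3$ and $\dim\mathfrak z\le1$. Theorem 6 applies. The last row of the table gives the counterexamples. $\square$

*Remark.* Theorem 6 concerns the full odd part used in [14], with both chiralities. Flat 6-space has $f=8$ and is excluded, although its chiral half has a completion [7]. No such truncation helps in the last row of the table, because argument (i) applies to every nonzero complex $\mathfrak g_0$-submodule of $S$.

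## 7. The number of twistor spinors on a curved manifold

Now let $(M,c)$ be a connected, space- and time-oriented conformal spin manifold of any signature $(p,q)$, with $n=p+q\ge3$. Let $N_c=2^{\lfloor n/2\rfloor+1}$ be the rank of the complex spin tractor bundle.

**Theorem 9.** *Suppose that $(M,c)$ is not conformally flat.*

1. *We have $\dim_{\mathbb C}S\le\frac12N_c$. Equality occurs in every signature with $p,q\ge2$.*
2. *In Lorentzian signature, $\dim_{\mathbb C}S\le\frac14N_c$. Equality occurs for every $n\ge3$.*

The same fractions bound the number of real twistor spinors, by complexification. We need a variant of an argument from [1, 8].

**Lemma 10.** *Let $V$ have any signature. If a subspace $\mathfrak k\subset\mathfrak{so}(V)$ annihilates a subspace $S\subset\Delta$ with $\dim S>\frac12\dim\Delta$, then $\mathcal N=(V^{\mathfrak k})^\perp$ is totally null and $\mathfrak k\subset\Lambda^2\mathcal N$.*

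*Proof.* Let $h$ be a nondegenerate invariant Hermitian form on $\Delta$. For $\psi,\chi\in S$, the linear form $w\mapsto h(w\psi,\chi)$ is $\mathfrak k$-invariant, so it vanishes on $\mathcal N$. Thus each $w\in\mathcal N$ maps $S$ into the smaller space $S^\perp$, and $w$ must be null. The last assertion holds because $\mathfrak k$ annihilates $\mathcal N^\perp$. $\square$

*Proof of Theorem 9.* We may pass to the universal cover.

*The bound in 1.* Suppose $\dim S>\frac12N_c$. By Lemma 10, $0\ne\mathfrak h\subset\Lambda^2\mathcal N$, where $\mathcal N=F^\perp\subset F$ consists of parallel tractors. By (T1), the map
$$M\times\mathbb R_+\to\mathcal N^*,\qquad(y,s)\mapsto s\langle X_y,\cdot\rangle,$$
is a submersion wherever $X\notin\mathcal N$, and this holds on an open dense set. Nonzero curvature operators exist on an open set and annihilate $X$.

Hence the contraction $\iota_\xi:\mathfrak h\to\mathcal N$ has nonzero kernel for all $\xi$ in a nonempty open subset of $\mathcal N^*$. This condition is algebraic, so after complexification it holds for every $\xi$.

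Consider the subspaces $\mathfrak k\subset\Lambda^2\mathcal N_{\mathbb C}$ of dimension $\dim\mathfrak h$ which have this property and annihilate more than half of $\Delta$. They form a nonempty closed $GL(\mathcal N_{\mathbb C})$-invariant subset of a Grassmannian. By Borel's fixed point theorem, one such $\mathfrak k$ is invariant under the upper triangular group of a basis $l_1,l_2,\dots$. It is spanned by monomials $l_i\wedge l_j$ and is closed under lowering the indices.

Contraction with $l_1^*$ is injective on $l_1\wedge\mathcal N_{\mathbb C}$, so $\mathfrak k$ contains some $l_i\wedge l_j$ with $2\le i<j$. It therefore contains $l_2\wedge l_3$, $l_1\wedge l_3$ and $l_1\wedge l_2$. But $\Delta$ is a free module over the exterior algebra on $l_1,l_2,l_3$. In that algebra the common kernel of these three elements is the part of degree at least 2, which has dimension 4 out of 8. This is a contradiction.

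*The bound in 2.* Suppose first that $\mathfrak g$ is a Lie superalgebra and $\dim S>\frac14N_c$. For the local metrics of Theorem 2, parallel spinors span more than half of the spinor bundle. Apply Lemma 10 to the Riemann curvature operators. A totally null subspace of a Lorentzian tangent space has dimension at most 1, so these metrics are flat. By density $M$ is conformally flat, a contradiction.

Otherwise Section 4 applies. It suffices to show that each nonzero summand of $\mathfrak h$ fixes at most a quarter of its spinor module. For the rows of the table the fractions are
$$2^{1-d}\ \ (d\ge3),\qquad(d+1)4^{-d}\ \ (d\ge2),\qquad\tfrac18,\qquad\tfrac1{16}.$$
For $\mathfrak h_W$ in type II the fraction is $2^{-k}$ with $k\ge2$.

In type III, some element of $\mathfrak h$ acts on $L^\perp/L\cong\mathbb C^{k-1}$ by a nonzero skew-Hermitian matrix. It annihilates at most half of the exterior algebra, as one sees by pairing the monomials that differ by an eigenvector with nonzero eigenvalue. Proposition 4 gives $\dim S_W\le2+2^{k-2}$, and this is at most $\frac14\cdot2^{k+1}$ because $k\ge3$.

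*Sharpness.* For $p,q\ge2$ we use the metric
$$2\,dx_1dy_1+2\,dx_2dy_2+x_2^2\,dx_1^2+g_{\mathbb R^{p-2,q-2}},$$
which is also the model of submaximal symmetry in [12]. It is Ricci-flat, the forms $dx_1$ and $dx_2$ are parallel, and its curvature is nonzero with values in $\mathbb R\,dx_1\wedge dx_2$. The tractors $Y,dx_1,dx_2$ span a parallel totally null subbundle $\mathcal N$, and $\mathfrak h\subset\Lambda^2\mathcal N$. The count above gives $\dim S\ge\frac12N_c$.

In Lorentzian signature take the pp-wave $2\,du\,dv+x_1^3\,du^2+\sum_jdx_j^2$. It is not conformally flat: its Cotton tensor is nonzero for $n=3$, and its Weyl tensor for $n\ge4$. Its holonomy algebra lies in $\partial_v\wedge\partial_v^\perp$ and so annihilates half of the spinor module. This gives $\frac14N_c$ parallel spinors. $\square$

*Remark.* Two steps in Proposition 4 have known counterparts. The reduction from unitary to special unitary conformal holonomy is due to Leitner [16], and the local geometries underlying types I–III are those of [13].
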